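\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Gal}{\operatorname{Gal}}

\title{Galois groups of iterates of unicritical polynomials via Hilbert reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the arboreal Galois representation of $(x-1)^p+2-\zeta_p$ over $\QQ(\zeta_p)$ maps onto the infinite iterated wreath product of cyclic groups of order $p$ for every odd prime $p$, as conjectured by Hindes. More generally, we prove surjectivity for a class of unicritical polynomials in every prime power degree $d\geq3$, using the product formula for the Hilbert symbol. In arbitrary degree we obtain a finite index theorem, and a family whose members are surjective for a density one set of prime parameters.
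\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$, let $\zeta_d$ be a primitive $d$th root of unity, and let $K$ be a number field containing $\zeta_d$. Consider a unicritical polynomial $\phi(x)=(x-\gamma)^d+c\in K[x]$ whose iterates $\phi^n$ are separable. Write $K_n(\phi)$ for the splitting field of $\phi^n$ over $K$, and put
\[G_{K,n}(\phi):=\Gal(K_n(\phi)/K),\qquad G_K(\phi):=\varprojlim_n G_{K,n}(\phi).\]
The action on the tree of preimages of $0$ embeds these groups in the iterated wreath products $[C_d]^n$ and $[C_d]^\infty$ of the cyclic group $C_d$ of order $d$. A basic problem, going back to Odoni \cite{Odoni} and Stoll \cite{Stoll}, is to decide when these embeddings are onto.

For odd primes $p$, Bush, Hindes and Looper \cite[Theorem 1.1]{BHL} showed that the group attached to $\varphi_p(x)=(x-1)^p+2-\zeta_p$ over $\QQ(\zeta_p)$ has finite index in $[C_p]^\infty$, and that the index is $1$ for $p=3,5,7$. Hindes \cite{Hindes} then proved that the index is $1$ whenever $2^{p-1}\not\equiv1\Mod{p^2}$. He conjectured that the same is true for the Wieferich primes, such as $1093$ and $3511$. More recently, Han and Tucker \cite{HT} proved finite index for unicritical polynomials of prime power degree with integral coefficients, infinite critical orbit and a strictly preperiodic base point; their method does not determine the index. In this article we prove Hindes's conjecture and extend it to all prime powers. We also extend the finite index theorem of \cite{BHL} to all degrees $d\geq3$.

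\begin{thm}\label{thm:main}
Let $d\geq3$ and let
\[\varphi_d(x)=(x-1)^d-(-1)^d+1-\zeta_d.\]
\begin{enumerate}
\item If $d$ is a prime power, then $G_{\QQ(\zeta_d)}(\varphi_d)=[C_d]^\infty$. In particular, this holds for $\varphi_p(x)=(x-1)^p+2-\zeta_p$ and every odd prime $p$.
\item For every $d\geq3$, the index of $G_{\QQ(\zeta_d)}(\varphi_d)$ in $[C_d]^\infty$ is at most an effectively computable constant $C(d)$.
\end{enumerate}
\end{thm}

The degree $d=2$ must be excluded, since $\varphi_2^2(x)=(x-1)^4+1$ has an abelian Galois group. Part (1) is a special case of the following criterion.

\begin{thm}\label{thm:general}
Let $d=p^k\geq3$ be a prime power, let $K=\QQ(\zeta_d)$, and let $\fp=(1-\zeta_d)$. Suppose that $\phi(x)=(x-\gamma)^d+c\in K[x]$ satisfies
\[v_\fp(\gamma)=0\qquad\text{and}\qquad v_\fp(c-\gamma)=1,\]
and that $0$ is strictly preperiodic for $\phi$. Then $G_K(\phi)=[C_d]^\infty$.
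\end{thm}

No integrality is required away from $\fp$. The theorem also covers the polynomials in the closing remark of \cite{BHL}, for which finite index was predicted there.

\begin{cor}\label{cor:twists}
Let $p$ be an odd prime, let $2\leq i\leq p$, and let $\varphi_{(p,i)}(x)=(x-\zeta_p^i)^p+1+\zeta_p^i-\zeta_p$. Then $G_{\QQ(\zeta_p)}(\varphi_{(p,i)})=[C_p]^\infty$.
\end{cor}

The second family in \cite{BHL} is $(x-p)^2+2p-p^2$, with $p$ an odd prime. Surjectivity is conjectured there for all $p$. It is proved for $p<5000$ and under congruence conditions modulo $3,4,5,7,11$ or $13$; see \cite{HJLMS} for related results with rational parameters. We prove the conjecture for a set of primes of density one, together with its analogue in every degree and over every admissible number field.

\begin{thm}\label{thm:density}
For $d\geq2$ and a prime $p$, let
\[\phi_{d,p}(x)=(x-p)^d-(-p)^d+(1-\zeta_d)\,p.\]
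\begin{enumerate}
\item Fix $d$ and a number field $L$ containing $\zeta_d$. Then $G_L(\phi_{d,p})=[C_d]^\infty$ for a set of primes $p$ of natural density one.
\item For $\phi_{2,p}(x)=(x-p)^2+2p-p^2$ and $p$ odd, we have $G_\QQ(\phi_{2,p})=[C_2]^\infty$ if $p\not\equiv1\Mod{16}$, and also if $p-2$ has a prime factor congruent to $\pm3$ modulo $8$.
\end{enumerate}
\end{thm}

Two questions remain open. We do not know whether the index in Theorem~\ref{thm:main} is $1$ when $d$ is not a prime power. Nor do we settle the quadratic conjecture of \cite{BHL} for the density zero set of primes left over by Theorem~\ref{thm:density}.

As in \cite{BHL,Hindes,HT}, we follow the strategy of Odoni and Jones (see \cite{Jones}). The preperiodicity of $0$ makes the terms of the critical orbit essentially coprime, and it remains to find a prime dividing each term to an exponent prime to $p$. Hindes does this by computing the norm of $\varphi_p^n(1)$ modulo $p^2$. This amounts to computing the Hilbert symbol $(\zeta_p,\varphi_p^n(1))_\fp$, which is trivial exactly when $p$ is a Wieferich prime. Our main new idea is to pair the critical orbit with $1-c/\gamma$ instead. The resulting symbol is trivial on the first term by the Steinberg relation, and is nontrivial on every later term.

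\section{Main arguments}

For $\phi$ and $K$ as in the introduction, put $a_n=\phi^n(\gamma)$ and $H_n=\Gal(K_n(\phi)/K_{n-1}(\phi))$, where $K_0(\phi)=K$. The iterates of $\phi$ are separable if and only if $a_n\neq0$ for all $n\geq1$. The field $K_n(\phi)$ is generated over $K_{n-1}(\phi)$ by $d$th roots of the elements $\alpha-c$, where $\alpha$ runs over the roots of $\phi^{n-1}$. Hence $H_n$ embeds in $(\ZZ/d\ZZ)^{d^{n-1}}$, and we call $H_n$ \emph{maximal} if it has order $d^{d^{n-1}}$. We have
\begin{equation}\label{eq:index}
\big[[C_d]^n:G_{K,n}(\phi)\big]=\prod_{m=1}^n\frac{d^{d^{m-1}}}{\#H_m}.
\end{equation}
In particular, if $H_1,\dots,H_n$ are maximal, then $G_{K,n}(\phi)=[C_d]^n$ and $\phi^n$ is irreducible.

All of our polynomials will turn out to satisfy $\phi^2(0)=\phi(0)\neq0$. This condition says that $(\phi(0)-\gamma)^d=(-\gamma)^d$ and $\phi(0)\neq 0$, that is,
\begin{equation}\label{eq:form}
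\phi(x)=(x-\gamma)^d-(-\gamma)^d+(1-\eta)\gamma,\qquad \gamma\neq0,\quad \eta^d=1,\quad\eta\neq1.
\end{equation}
For such a polynomial we set
\[s=(-\gamma)^{d-1},\qquad b=\eta-s,\qquad A_n=a_n/\gamma.\]
Then $c=\gamma(1-b)$, and
\begin{equation}\label{eq:rec}
A_0=1,\qquad A_1=1-b,\qquad A_n=1-b-s(1-A_{n-1})^d\quad(n\geq1).
\end{equation}

\begin{lem}\label{lem:orbit}
Let $\phi$ be as in \eqref{eq:form}, and let $\fq$ be a prime of $K$ with $v_\fq(\gamma)\geq0$.
\begin{enumerate}
\item If $v_\fq(b)>0$, then $A_n\equiv1\Mod\fq$ for all $n\geq0$.
\item If $v_\fq(\gamma)>0$, then $A_n\equiv1-\eta\Mod\fq$ for all $n\geq1$.
\item If $v_\fq(A_m)>0$, then $A_n\equiv1-\eta\Mod\fq$ for all $n>m$.
\end{enumerate}
\end{lem}

\begin{proof}
Parts (1) and (2) are immediate from \eqref{eq:rec}. For (3), note that the map $X\mapsto 1-b-s(1-X)^d$ sends both $0$ and $1-\eta$ to $1-b-s=1-\eta$.
\end{proof}

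The next lemma is a form of a standard ramification criterion; compare \cite{Jones,HJM,HT}. We include a proof because we need it for composite $d$.

\begin{lem}\label{lem:max}
Let $\phi$ be as in \eqref{eq:form}, with separable iterates. Let $n\geq2$ and suppose that $\phi^{n-1}$ is irreducible over $K$. Suppose also that for each prime $\ell\mid d$ there is a prime $\fq\nmid d$ of $K$ with $v_\fq(\gamma)\geq0$ and $\ell\nmid v_\fq(A_n)$. Then $H_n$ is maximal.
\end{lem}

\begin{proof}
Fix $\ell$ and $\fq$. Then $v_\fq(A_n)>0$, while $1-\eta$ divides $d$ and so is a unit at $\fq$. Lemma~\ref{lem:orbit} therefore gives $v_\fq(\gamma)=0$ and $v_\fq(a_m)=0$ for $1\leq m<n$.

The derivative of $\phi^{n-1}$ is $d^{n-1}\prod_{j=0}^{n-2}(\phi^j(x)-\gamma)^{d-1}$. A multiple root $x$ of the reduction of $\phi^{n-1}$ modulo $\fq$ would thus satisfy $\phi^j(x)\equiv\gamma$ for some $0\leq j\leq n-2$, forcing $a_{n-1-j}\equiv0$. Hence the reduction is separable, and $\fq$ is unramified in $K_{n-1}(\phi)$.

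Let $\fQ$ be a prime of $K_{n-1}(\phi)$ above $\fq$. The roots $\alpha$ of $\phi^{n-1}$ are distinct modulo $\fQ$, and $a_n=\phi^{n-1}(c)=\prod_\alpha(c-\alpha)$. So exactly one factor has nonzero valuation at $\fQ$, and that valuation is $v_\fq(A_n)$. Since the Galois group permutes the roots transitively, every root $\alpha$ has a prime at which $\alpha-c$ has valuation prime to $\ell$ and all the other factors are units.

Consequently, if $\prod_\alpha(\alpha-c)^{e_\alpha}$ is a $d$th power in $K_{n-1}(\phi)$, then the $\ell$-part of $d$ divides every $e_\alpha$. This holds for each $\ell\mid d$, so $d$ divides every $e_\alpha$. The lemma now follows from Kummer theory.
\end{proof}

We next record two well-known facts about local units.

\begin{lem}\label{lem:local}
Let $d=p^k$, let $F=\QQ_p(\zeta_d)$ with normalized valuation $v$, and let $u\in F$ satisfy $v(u-1)=i\geq1$.
\begin{enumerate}
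\item If $i<d$ and $p\nmid i$, then $u$ is not a $p$th power in $F$.
\item If $i=d$, then $F(u^{1/p})/F$ is unramified of degree $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The residue field of $F$ is $\FF_p$, and $v(p)=d-d/p$. Suppose that $u=(1+z)^p$. Then $v(z)>0$. If $v(z)<d/p$, then $v(z^p)<v(pz)$ and so $i=p\,v(z)$. If $v(z)\geq d/p$, then $i\geq d$. This proves (1).

For (2), let $\lambda=\zeta_p-1$, so that $v(\lambda)=d/p$. The monic polynomial $\lambda^{-p}\big((1+\lambda X)^p-1\big)$ has the roots $(\zeta_p^j-1)/\lambda\equiv j$ for $0\leq j<p$. It is therefore integral and reduces to $X^p-X$. It follows that $\lambda^{-p}\big((1+\lambda X)^p-u\big)$ is monic and integral, and reduces to $X^p-X-r$ for some $r\in\FF_p^*$. This reduction is irreducible over $\FF_p$, which proves (2).
\end{proof}

In the next two statements, $d=p^k\geq3$, $K=\QQ(\zeta_d)$ and $\fp=(1-\zeta_d)$. Moreover, $\phi$ has the form \eqref{eq:form} and satisfies the valuation hypotheses of Theorem~\ref{thm:general}. Since $c-\gamma=-\gamma b$, these hypotheses give
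\begin{equation}\label{eq:vals}
v_\fp(s)=0\qquad\text{and}\qquad v_\fp(b)=1.
\end{equation}
By Lemma~\ref{lem:orbit}(1), every $A_n$ is nonzero, so the iterates of $\phi$ are separable.

\begin{lem}\label{lem:first}
The polynomial $\phi$ is irreducible over $K$, and $H_1$ is maximal.
\end{lem}

\begin{proof}
We have $-c=(-\gamma)^du$ with $u=(1-b)/s$. By Kummer theory, it suffices to show that $u$ is not a $p$th power in $K$. One computes
\[u-1=\frac{1-\eta}{s}\qquad\text{and}\qquad \eta u-1=\frac{b(1-\eta)}{s}.\]
If $\eta$ has order $d$, then $v_\fp(u-1)=1$ and Lemma~\ref{lem:local}(1) applies. Otherwise $\eta$ has order $p^{k-j}$ with $1\leq j<k$. In this case $\eta$ is a $p$th power in $K$, and $v_\fp(\eta u-1)=1+p^j$ is prime to $p$ and less than $d$. Thus Lemma~\ref{lem:local}(1) applies to $\eta u$.
\end{proof}

We come to the key step. For a place $\fq$ of $K$, let $(x,y)_\fq$ be the Hilbert symbol of order $p$ on $K_\fq^*\times K_\fq^*$. We use the following facts; see \cite[V.3 and VI.8]{Neukirch}. The symbol is bimultiplicative, and it equals $1$ if and only if $x$ is a norm from $K_\fq(y^{1/p})$. It satisfies $(x,1-x)_\fq=(x,-x)_\fq=1$. If $\fq\nmid p$ is finite, $v_\fq(x)=0$ and $p\mid v_\fq(y)$, then $(x,y)_\fq=1$. Finally, $\prod_\fq(x,y)_\fq=1$ for all $x,y\in K^*$.

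\begin{prop}\label{prop:key}
For every $n\geq2$ there is a prime $\fq\neq\fp$ of $K$ with $v_\fq(\gamma)\geq0$ and $p\nmid v_\fq(A_n)$.
\end{prop}

\begin{proof}
We first compute $(b,A_n)_\fp$. By \eqref{eq:rec}, \eqref{eq:vals} and induction, $v_\fp(1-A_m)=1$ for all $m\geq1$. Hence
\[\frac{A_n}{A_1}=1-\frac{s(1-A_{n-1})^d}{1-b}\qquad\text{satisfies}\qquad v_\fp\Big(\frac{A_n}{A_1}-1\Big)=d.\]
By Lemma~\ref{lem:local}(2), a $p$th root of $A_n/A_1$ generates the unramified extension of $K_\fp$ of degree $p$. The uniformizer $b$ is not a norm from this extension. Therefore
\begin{equation}\label{eq:wild}
(b,A_n)_\fp=(b,1-b)_\fp\cdot(b,A_n/A_1)_\fp=(b,A_n/A_1)_\fp\neq1.
\end{equation}
Now suppose that the proposition fails for $n$. We show that $(b,A_n)_\fq=1$ at every place $\fq\neq\fp$, which together with \eqref{eq:wild} contradicts the product formula. Since $d\geq3$, the archimedean places of $K$ are complex and their symbols are trivial. For finite $\fq\neq\fp$ there are three cases.

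\medskip\noindent\textbf{Case 1:} $v_\fq(\gamma)\geq0$ and $v_\fq(b)=0$. Then $p\mid v_\fq(A_n)$ by assumption, so the symbol is trivial.

\medskip\noindent\textbf{Case 2:} $v_\fq(\gamma)\geq0$ and $v_\fq(b)>0$. Then $A_n\equiv1\Mod\fq$ by Lemma~\ref{lem:orbit}(1), so $A_n$ is a $p$th power in $K_\fq$ by Hensel's lemma.

\medskip\noindent\textbf{Case 3:} $v_\fq(\gamma)<0$. Then $v_\fq(b)=v_\fq(s)<0$, and \eqref{eq:rec} shows inductively that $v_\fq(1-A_m)<0$ for all $m\geq1$. Since $-s=b-\eta$, we obtain
\[\frac{A_n}{b(1-A_{n-1})^d}=1-\frac{\eta}{b}+\frac{1-b}{b(1-A_{n-1})^d}\equiv1\Mod\fq.\]
So $A_n/b$ is a $p$th power in $K_\fq$, and $(b,A_n)_\fq=(b,b)_\fq=(b,-1)_\fq$. This is trivial because $-1$ is a $p$th power in $K$; when $p=2$ we use here that $4\mid d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first show that $\phi$ has the form \eqref{eq:form}. Let $D=\{x\in K:v_\fp(x)>0\}$. The residue field at $\fp$ is $\FF_p$, so $\phi(x)\equiv x-\gamma+c\equiv x\Mod\fp$ for $x\in D$. Thus $\phi(D)\subseteq D$. For distinct $x,y\in D$ we have
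\[\frac{\phi(x)-\phi(y)}{x-y}=\sum_{i=0}^{d-1}(x-\gamma)^i(y-\gamma)^{d-1-i}\equiv d(-\gamma)^{d-1}\equiv0\Mod\fp.\]
So $\phi$ is a strict contraction of $D$, and every periodic point in $D$ is fixed. The orbit of $0$ therefore reaches a fixed point $w\neq0$.

Let $r\geq1$ be minimal with $\phi^r(0)=w$, and put $\beta=\phi^{r-1}(0)\in D$. The polynomial
\[\widetilde\phi(x)=\phi(x+\beta)-\beta=\big(x-(\gamma-\beta)\big)^d+(c-\beta)\]
satisfies the same valuation hypotheses as $\phi$, and $\widetilde\phi^2(0)=\widetilde\phi(0)=w-\beta\neq0$. By Lemma~\ref{lem:first} it is irreducible over $K$. If $r\geq2$, it would have the root $\phi^{r-2}(0)-\beta\in K$. Hence $r=1$, and $\phi$ has the form \eqref{eq:form}.

Now $H_1$ is maximal by Lemma~\ref{lem:first}. If $n\geq2$ and $H_1,\dots,H_{n-1}$ are maximal, then $\phi^{n-1}$ is irreducible, and $H_n$ is maximal by Proposition~\ref{prop:key} and Lemma~\ref{lem:max}. The theorem follows by induction.
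\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twists}]
Here $\gamma=\zeta_p^i$ and $c-\gamma=1-\zeta_p$. The polynomial sends $0$ to $\zeta_p^i-\zeta_p$, which is a nonzero fixed point. So Theorem~\ref{thm:general} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The polynomial $\varphi_d$ has the form \eqref{eq:form} with $\gamma=1$ and $\eta=\zeta_d$. Thus $0$ is strictly preperiodic, $A_n=a_n$, and
\[b=\zeta_d-1\quad(d\text{ odd}),\qquad b=\zeta_d+1\quad(d\text{ even}).\]
If $d\geq3$ is a prime power, then $v_\fp(b)=1$; for $d=2^k$, note that $-\zeta_d$ is again a primitive $d$th root of unity. Since $c-\gamma=-b$, part (1) follows from Theorem~\ref{thm:general}.

For (2), let $K=\QQ(\zeta_d)$. We show in Proposition~\ref{prop:stable} below that all iterates of $\varphi_d$ are irreducible over $K$. Given this, we argue as in \cite{BHL}. Choose a finite set $S$ of places, containing the archimedean places and the divisors of $d$, such that the ring $\mathcal O_S$ of $S$-integers is a principal ideal domain. Suppose that $n\geq2$ and $H_n$ is not maximal. By Lemma~\ref{lem:max}, there is a prime $\ell\mid d$ that divides $v_\fq(a_n)$ for all $\fq\notin S$. Hence
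\[\varphi_d(a_{n-1})=a_n=uy^\ell,\]
where $y\in\mathcal O_S$ and $u$ belongs to a fixed finite set of representatives of $\mathcal O_S^*/(\mathcal O_S^*)^\ell$.

If $f\in\mathcal O_S[X]$ is separable of degree at least $3$, $u\in\mathcal O_S$ is nonzero and $\ell\geq2$, then the solutions of $f(X)=uY^\ell$ in $\mathcal O_S$ have effectively bounded height \cite[Theorems 2.1 and 2.2]{BEG}. So the height of $a_{n-1}$ is effectively bounded in terms of $d$.

On the other hand, embed $K$ in $\mathbb C$ by sending $\zeta_d$ to $e^{\pi i(d-1)/d}$ if $d$ is odd, and to $e^{2\pi i/d}$ if $d$ is even. Then $|b|\geq\sqrt3$ or $|b|\geq\sqrt2$ respectively, and in both cases $|b|^{d-1}\geq2\sqrt2$. Since $|s|=1$, we have $|b+sz^d|\geq(2\sqrt2-1)|z|$ whenever $|z|\geq|b|$. By \eqref{eq:rec}, it follows that
\[|1-a_m|\geq(2\sqrt2-1)^{m-1}\qquad\text{for all }m\geq1.\]
Thus $n$ is effectively bounded in terms of $d$, and (2) follows from \eqref{eq:index}.
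\end{proof}

For the family $\phi_{d,p}$ we replace the symbol at $\fp$ by a comparison of power residue symbols at two auxiliary primes with the same Frobenius element.

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Write $\zeta=\zeta_d$ and $K=\QQ(\zeta)$. The polynomial $\phi_{d,p}$ has the form \eqref{eq:form} with $\gamma=p$ and $\eta=\zeta$, so
\[b=\zeta-(-p)^{d-1}\qquad\text{and}\qquad A_1=P(p),\quad\text{where } P(x)=(-x)^{d-1}+1-\zeta.\]

\medskip\noindent\textbf{Part (1).}
Let $S$ be the set of primes of $K$ that divide $d$ or ramify in $L$. We discard the finitely many $p$ lying below a prime of $S$. Then $\phi_{d,p}$ is Eisenstein at the primes of $L$ above $p$, so $H_1$ is maximal over $L$. Also, no $A_n$ vanishes, by Lemma~\ref{lem:orbit}(2).

For a prime $\ell\mid d$, let
\[\Sigma_\ell=\big\{x\in K^*:\ \ell\mid v_\fq(x)\text{ for all primes }\fq\notin S\big\}.\]
The group $\Sigma_\ell/(K^*)^\ell$ is finite, by the finiteness of the class group and the unit theorem. If $A_n\notin\Sigma_\ell$, then $\ell\nmid v_\fq(A_n)$ for some $\fq\notin S$, and the same holds at the primes of $L$ above $\fq$. By Lemma~\ref{lem:max} over $L$ and induction, it therefore suffices to prove the following for each fixed $\ell\mid d$: for a density one set of primes $p$, we have $A_n\notin\Sigma_\ell$ for all $n\geq2$.

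Let $M=K(\Sigma_\ell^{1/\ell})$, a finite abelian extension of $K$ of $\ell$-power degree. The element $1-\zeta$ lies in $\Sigma_\ell$, and it is not an $\ell$th power in $K$ by Lemma~\ref{lem:notpower} below. Choose $\sigma\in\Gal(M/K)$ that moves $(1-\zeta)^{1/\ell}$.

Suppose that $\fq,\fq'\notin S$ are primes with Frobenius element $\sigma$ such that
\begin{equation}\label{eq:twoprimes}
P(p)\equiv0\Mod{\fq}\qquad\text{and}\qquad p\equiv-\zeta^{-1}\Mod{\fq'}.
\end{equation}
Then $\fq\mid A_1$ and $\fq'\mid b$. By Lemma~\ref{lem:orbit}, for all $n\geq2$ we have
\[A_n/(1-\zeta)\equiv1\Mod{\fq}\qquad\text{and}\qquad A_n\equiv1\Mod{\fq'}.\]
If $A_n$ were in $\Sigma_\ell$, then $\sigma$ would fix the $\ell$th roots of both $A_n/(1-\zeta)$ and $A_n$, contrary to the choice of $\sigma$. So it is enough to arrange \eqref{eq:twoprimes} for a density one set of $p$.

Since $\ell\nmid\deg P=d-1$, some root of $P$ generates an extension $E/K$ of degree prime to $\ell$. Then $E\cap M=K$, so $\sigma$ lifts to $\Gal(EM/E)$. By the Chebotarev density theorem, the primes $\fQ$ of $E$ that have degree one over $\QQ$, do not lie above $S$, and have this lift as Frobenius element form a set of positive Dirichlet density. Let $\mathcal R$ be the set of rational primes below them, so that $\sum_{r\in\mathcal R}1/r=\infty$.

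For $r\in\mathcal R$, choose one such $\fQ$ above $r$ and put $\fq_r=\fQ\cap K$. Then $\fq_r$ has residue field $\FF_r$ and Frobenius element $\sigma$, and $P$ has a root $x_r\in\FF_r$ modulo $\fq_r$. This root is nonzero because $P(0)=1-\zeta$. Let $y_r\in\FF_r^*$ be the reduction of $-\zeta^{-1}$. Condition \eqref{eq:twoprimes} can be met as soon as $p\equiv x_r\Mod r$ for some $r\in\mathcal R$ and $p\equiv y_{r'}\Mod{r'}$ for some $r'\in\mathcal R$. By the prime number theorem for arithmetic progressions, the primes $p$ for which this fails have upper density at most
\[2\prod_{r\in\mathcal R_0}\Big(1-\frac1{r-1}\Big)\]
for every finite subset $\mathcal R_0\subset\mathcal R$. These products tend to $0$ as $\mathcal R_0$ exhausts $\mathcal R$, which proves (1).

\medskip\noindent\textbf{Part (2).}
Now $b=p-1$, $A_1=2-p<0$ and $A_n=2-p+p(1-A_{n-1})^2$. By induction, $A_n\geq2$ for $n\geq2$. Lemma~\ref{lem:orbit} shows that the $A_n$ are odd, pairwise coprime and prime to $p$.

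By Stoll's criterion (\cite{Stoll}; see \cite[Lemma 14]{HJLMS} for this form), $G_\QQ(\phi_{2,p})=[C_2]^\infty$ if and only if $-a_1,a_2,a_3,\dots$ are independent in $\QQ^*/(\QQ^*)^2$. These are the numbers $p|A_n|$ for $n\geq1$. Suppose that some nonempty product of distinct ones is a square. Then it has an even number of factors, and each $|A_n|$ occurring in it is a square. Hence $|A_m|=y^2$ and $A_n=z^2$ for some $1\leq m<n$.

By Lemma~\ref{lem:orbit}, $z^2\equiv2$ modulo every prime factor of $pA_1A_m$. So all prime factors of $p(p-2)y$ are congruent to $\pm1$ modulo $8$. It remains to show that $p\equiv1\Mod{16}$. Since $p$ and $p-2$ are both $\pm1$ modulo $8$, we have $p\equiv1\Mod8$. Then $|A_1|\equiv7\Mod8$, so $m\geq2$. As $8\mid b$, the recursion \eqref{eq:rec} gives $8\mid1-A_{m-1}$, and so $y^2=A_m\equiv2-p\Mod{64}$. Finally, $y\equiv\pm1\Mod8$ implies $y^2\equiv1\Mod{16}$. Therefore $p\equiv1\Mod{16}$.
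\end{proof}

\section{Appendix: Stability in arbitrary degree}

When $d$ is not a prime power, the constant term $1-\zeta_d$ of $\varphi_d^n$ is a unit, and the Eisenstein argument of \cite{BHL} is not available. Han and Tucker \cite{HT} remark that their finite index theorem extends to general degrees if one assumes eventual stability. Here we prove that all iterates of $\varphi_d$ are irreducible, by a Sch\"onemann-type argument at each prime dividing $d$.

Let $d\geq2$ and $K=\QQ(\zeta_d)$, and fix a prime $\ell\mid d$. Write $d=qm$ with $q$ a power of $\ell$ and $\ell\nmid m$. Write $\zeta_d=\omega\xi$, where $\omega$ has order $m$ and $\xi$ has order $q$, and put $R=\ZZ[\omega]$. Let $v$ be the normalized valuation of $K$ at a prime $\mathfrak l$ above $\ell$. Then
\[v(\xi-1)=1,\qquad v(\ell)=q-q/\ell,\qquad v(R\setminus\{0\})\subseteq v(\ell)\,\ZZ.\]
If $q>2$, then $v(\ell)\geq2$. If $q=2$, then $v(2)=1$ and $\zeta_d=-\rho^2$ for some root of unity $\rho\in R$.

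\begin{lem}\label{lem:notpower}
The element $1-\zeta_d$ is not an $\ell$th power in $K$.
\end{lem}

\begin{proof}
Suppose that $1-\zeta_d=y^\ell$, so that $y\in\ZZ[\zeta_d]=R[\xi]$. If $q>2$, choose $r\in R$ with $y\equiv r\Mod{\xi-1}$. Then $v(y^\ell-r^\ell)\geq2$. Since $y^\ell=1-\omega-\omega(\xi-1)$, the element $1-\omega-r^\ell$ of $R$ has valuation $1$, which is impossible.

If $q=2$, then $y^2=1+\rho^2$, so $(y-1-\rho)(y+1+\rho)=-2\rho$. The two factors are congruent modulo $2$, so their product has valuation $0$ or at least $2$. This is again a contradiction.
\end{proof}

\begin{prop}\label{prop:stable}
For all $d\geq2$ and $n\geq1$, the polynomial $\varphi_d^n$ is irreducible over $\QQ(\zeta_d)$.
\end{prop}

\begin{proof}
Let $\alpha$ be a root of $\varphi_d^n$; it is an algebraic integer. Extend $v$ to $K(\alpha)$ in any way. We claim that $v(F(\alpha))=q^{-n}$ for some $F\in R[x]$. Granting this, every prime of $K(\alpha)$ above $\mathfrak l$ has ramification index over $\mathfrak l$ divisible by $q^n$. Hence $q^n$ divides $[K(\alpha):K]$. As this holds for each $\ell\mid d$, the degree is divisible by $d^n$, and the proposition follows.

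To prove the claim, note that $R/\ell R$ is a product of finite fields of characteristic $\ell$. Hence a polynomial in $x^{q^j}$ over this ring is a $q^j$th power, and the $j$th iterate of a polynomial in $x^q$ is a polynomial in $x^{q^j}$. Put $y=\varphi_d^{n-1}(\alpha)-1$.

\medskip\noindent\textbf{Case 1:} $q>2$. Let $\theta(x)=(x-1)^d-(-1)^d+1-\omega\in R[x]$, so that $\varphi_d=\theta-\omega(\xi-1)$. Put $y'=\theta^{n-1}(\alpha)-1$. Then $v(y-y')\geq1$, and the binomial theorem gives $v(y^d-y'^d)\geq2$. From
\[0=\varphi_d^n(\alpha)=\theta^n(\alpha)-\omega(\xi-1)+(y^d-y'^d)\]
we deduce that $v(\theta^n(\alpha))=1$. Modulo $\ell$, the polynomial $\theta$ is a polynomial in $x^q$. So $\theta^n(x)\equiv F(x)^{q^n}\Mod\ell$ for some $F\in R[x]$. Since $v(\ell)\geq2$, it follows that $q^n\,v(F(\alpha))=1$.

\medskip\noindent\textbf{Case 2:} $q=2$. Here $\varphi_d(x)=(x-1)^{2m}+\rho^2\in R[x]$, so $y^{2m}+\rho^2=0$. The element $z=y^m-\rho$ therefore satisfies $z^2+2\rho z+2\rho^2=0$, and so $v(z)=1/2$. Modulo $2$, the polynomial $\varphi_d$ is a polynomial in $x^2$. Hence
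\[\big(\varphi_d^{n-1}(x)-1\big)^m-\rho\equiv F(x)^{2^{n-1}}\Mod2\]
for some $F\in R[x]$. Evaluating at $\alpha$ and using $v(2)=1$, we get $2^{n-1}v(F(\alpha))=1/2$.
\end{proof}

\end{document}
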